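\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\W}{\mathsf{W}}
\newcommand{\So}{\mathsf{S}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}

\begin{document}

\title{Counting prime walks in the quarter plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreweras walks start at the origin, take West, South and North-East
steps, and never leave the first quadrant. Those that end on the
$x$-axis are counted by a product formula, and their generating function
$F(x)$ is algebraic. We give a short, self-contained derivation of both
facts.

Call a walk \emph{prime} if it cannot be written as a walk, followed by a
North-East step, followed by another walk. Removing the last step shows
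that the number of prime walks of given length ending at $(i,j)$ depends
only on $i+j$. The same recursion then reads
$$F(x)=1+2t\,\frac{F(x)-F(0)}{x}+t^2xF(x)^2,$$
and this equation is solved by completing a square. The proof uses no
kernel method, no invariants and no planar maps. Factoring into primes
also explains why the series that counts walks with an arbitrary endpoint
is algebraic.
\end{abstract}

\maketitle

\section{\bf Kreweras walks}

Consider lattice walks that leave from $(0,0)$, remain in the quadrant
$x\ge0$, $y\ge0$, and use the three steps
$$\W=(-1,0),\qquad \So=(0,-1),\qquad \D=(1,1).$$
Kreweras~\cite{kreweras} discovered in 1965 that exactly
\begin{equation}\label{formula}
\frac{4^n(2i+1)}{(n+i+1)(2n+2i+1)}\binom{2i}{i}\binom{3n+2i}{n}
\end{equation}
of them reach the point $(i,0)$ in $3n+2i$ steps. Gessel~\cite{gessel}
later showed that the generating function $Q(x,y;t)$, which records the
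endpoint and the length, is algebraic. Neither fact is apparent from the
usual step-by-step equation,
\begin{equation}\label{functional}
\left(xy-t(x+y+x^2y^2)\right)Q(x,y;t)=xy-txQ(x,0;t)-tyQ(0,y;t).
\end{equation}
The known proofs are of three kinds.

-- The oldest ones guess the answer and then check
it~\cite{kreweras,niederhausen,gessel}. Both tasks can now be entrusted
to a computer~\cite{bostan-kauers}.

-- Others solve~\eqref{functional}. Bousquet-M\'elou~\cite{mbm-counting}
substitutes several pairs of algebraic series that cancel the kernel,
forms a symmetric function of two roots, and extracts a positive part.
She obtains a quadratic equation for $Q(x,0;t)$, and asks for a
combinatorial reason why it should hold. The variants
in~\cite{mbm-kreweras} rest on a factorization of the discriminant of the
kernel. The shortest derivation known to us is the one by Tutte's
invariants~\cite{bbmr} (see also~\cite{mbm-three}). It needs a rational
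invariant, a decoupling function, and a lemma stating that invariants
without poles are constant. These three ingredients produce the same
quadratic equation, which then remains to be solved.

-- Finally, Bernardi~\cite{bernardi} proved the case $i=0$
of~\eqref{formula} through a bijection with decorated cubic maps. This
bijection was extended and recast in terms of percolation on
triangulations by Bernardi, Holden and Sun~\cite{bhs}. For general $i$,
it reduces~\eqref{formula} to the enumeration of loopless triangulations
of a polygon~\cite{mullin}.

\medskip
In Section~\ref{sec:proof} we obtain the quadratic equation directly from
the walks. The whole argument consists of one case distinction on the
last step and one induction on the length. It requires no guessing, and
Equation~\eqref{functional} plays no part in it. We then solve the
quadratic equation by Brown's classical method~\cite{brown}, carried out
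in full. The only result that we quote is the Lagrange inversion formula.
In Section~\ref{sec:complete}, the same decomposition gives $Q(x,y;t)$.
Section~\ref{sec:comments} turns it into a brief verification, for
readers who prefer to start from~\eqref{functional}.

Our decomposition owes its idea to the bijective approach. Up to time
reversal, it is one step of the spine decomposition of~\cite{bhs}, which
Gross, Kammerer and Klausen~\cite{gkk} have identified with the peeling
of a triangulation along a percolation interface. What we add is the
observation that the recursion can be established, and solved, on the
walks alone, so that no map has to be constructed or counted.

\bigskip
We end this section by fixing the terminology. A \emph{walk} is a word on
the alphabet $\{\W,\So,\D\}$ whose path, drawn from the origin, stays in
the quadrant. The empty word is a walk. Prefixes of walks are walks, and
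so are concatenations of walks. Let $a_{i,j}(n)$ be the number of walks
of length $n$ with endpoint $(i,j)$, and set
$$Q_{i,j}=\sum_{n\ge0}a_{i,j}(n)t^n,\qquad
Q(x,y;t)=\sum_{i,j\ge0}Q_{i,j}\,x^iy^j .$$
For walks ending on the $x$-axis we use the shorter notation
$$Q_m=Q_{m,0},\qquad F(x)=Q(x,0;t)=\sum_{m\ge0}Q_mx^m.$$
All series are formal, and $F(x)$ belongs to $\qs[x][[t]]$. We write
$\bx=1/x$ and $\by=1/y$, and denote the Catalan numbers by
$C_i=\binom{2i}{i}/(i+1)$.

\section{\bf A short proof of Kreweras' formula}\label{sec:proof}

Here is the result, in the form given in~\cite[Theorem~1]{mbm-counting}.

\begin{Theorem}\label{main}
Denote by $X$ the unique power series in $t$ such that $X=t(2+X^3)$. Then
\begin{equation}\label{solution}
Q(x,0;t)=\frac1{tx}\left(\frac1{2t}-\frac1x-
\left(\frac1X-\frac1x\right)\sqrt{1-xX^2}\right).
\end{equation}
For all $i\ge0$, one has
\begin{equation}\label{coefficient}
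[x^i]\,Q(x,0;t)=\frac{X^{2i+1}}{2\cdot4^i\,t}
\left(C_i-\frac{C_{i+1}X^3}{4}\right),
\end{equation}
and for all $n\ge0$, the number $a_{i,0}(3n+2i)$ is given
by~\eqref{formula}.
\end{Theorem}

\subsection{Prime walks}

An occurrence of $\D$ in a word is \emph{free} if the letters that follow
it form a (possibly empty) walk. In other words, the path never again
goes to the left of, or below, the tip of this step. A walk is
\emph{prime} if it has no free step. Two properties follow at once from
the definition.
\begin{enumerate}
\item[(i)] A step $\D$ that is not free does not become free when letters
are added at either end of the word.
\item[(ii)] If $u$ and $v$ are walks, then every free step of $u$ is
still free in $u\D v$.
\end{enumerate}
Moreover, if $u$ and $v$ are walks, then $u\D v$ ends away from both
axes. Hence \emph{every walk that ends on an axis is prime}.

A prime walk cannot end with $\D$. By symmetry, it is enough to describe
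those that end with $\W$.

\begin{Lemma}\label{last}
The prime walks with endpoint $(i,j)$ and last step $\W$ are the
following words, each of which is listed exactly once:
\begin{enumerate}
\item[(a)] $u\W$, where $u$ is a prime walk ending at $(i+1,j)$;
\item[(b)] $u\D v\W$, where, for some $0\le \ell<j$, the word $u$ is a
prime walk ending at $(i,j-1-\ell)$ and $v$ is a walk ending at
$(0,\ell)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All these words are walks ending at $(i,j)$. Those of type (a) are prime
by~(i). In type (b), both $u$ and $v$ are prime, so by~(i) the displayed
$\D$ is the only free step of $u\D v$. It is no longer free in
$u\D v\W$, because $v\W$ leaves the quadrant. Thus $u\D v\W$ is prime.
No word is listed twice: once the final $\W$ is erased, there is no free
step in type (a), and in type (b) the unique free step determines $u$
and~$v$.

Conversely, let $w\W$ be a prime walk ending at $(i,j)$. If $w$ is prime,
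we are in case~(a). If not, write $w=u\D v$ by cutting at the first free
step of $w$. Then $u$ is prime by~(ii). Since $v$ is a walk and $v\W$ is
not, $v$ ends at some point $(0,\ell)$. Hence $u$ ends at
$(i,j-1-\ell)$, and we are in case~(b).
\end{proof}

\subsection{From two indices to one}

Let $P_{i,j}$ count prime walks ending at $(i,j)$ by their length. In
particular, $P_{m,0}=P_{0,m}=Q_m$. Lemma~\ref{last} and its mirror image
give
\begin{equation}\label{two}
P_{i,j}=\delta_{i+j,0}+t\,P_{i+1,j}+t\,P_{i,j+1}
+t^2\sum_{\ell=0}^{j-1}P_{i,j-1-\ell}\,Q_\ell
+t^2\sum_{k=0}^{i-1}Q_k\,P_{i-1-k,j}.
\end{equation}
The first sum has $j$ terms and the second has $i$ terms. The point of
the proof is that they fit together into a single convolution.

\begin{Proposition}\label{key}
We have $P_{i,j}=Q_{i+j}$ for all $i,j\ge0$. Moreover, for $m\ge0$,
\begin{equation}\label{one}
Q_m=\delta_{m,0}+2t\,Q_{m+1}+t^2\sum_{k+\ell=m-1}Q_kQ_\ell .
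\end{equation}
\end{Proposition}

\begin{proof}
Assume that $P_{i,j}\equiv Q_{i+j}$ modulo $t^n$ for all $i$ and $j$, as
is trivially the case for $n=0$. Insert this in the right-hand side
of~\eqref{two}, and put $m=i+j$. Among the products $Q_kQ_\ell$ with
$k+\ell=m-1$, the first sum supplies those with $k\ge i$, and the second
sum those with $k<i$. Therefore
$$P_{i,j}\equiv\delta_{m,0}+2t\,Q_{m+1}+t^2\sum_{k+\ell=m-1}Q_kQ_\ell
\pmod{t^{n+1}}.$$
The right-hand side depends only on $m$, so
$P_{i,j}\equiv P_{m,0}=Q_m$ modulo $t^{n+1}$. Both claims follow by
induction on $n$.
\end{proof}

For example, the prime walks of length $4$ that end at $(1,1)$ are
$\D\W\D\So$ and $\D\So\D\W$, and those that end at $(2,0)$ are
$\D\D\So\So$ and $\D\So\D\So$.

Multiplying~\eqref{one} by $x^m$ and summing over $m$, we arrive at
\begin{equation}\label{quadratic}
F(x)=1+2t\,\frac{F(x)-F(0)}{x}+t^2xF(x)^2 .
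\end{equation}
This is the quadratic equation of~\cite[Section~2.2]{mbm-counting}.

\medskip
\noindent{\bf Remark.} Read backwards, the prime walks ending at $(i,j)$
are the words that encode, in~\cite{bhs}, the loopless triangulations of
an $(i+j+2)$-gon with black and white vertices, whose boundary consists
of two monochromatic arcs with $i+1$ and $j+1$ vertices. The identity
$P_{i,j}=Q_{i+j}$ can thus also be deduced from that bijection, by
recolouring the boundary. In this language, \eqref{one} is the familiar
recursion that deletes the root edge of a triangulation. None of this is
used here.

\subsection{Completing the square}

Set $G(x)=1-\dfrac{x}{2t}+tx^2F(x)$. Equation~\eqref{quadratic} says that
the square of $G$ is a cubic polynomial in $x$:
\begin{equation}\label{square}
G(x)^2=1-\frac xt+cx^2-x^3,\qquad\text{where } c=\frac1{4t^2}+2tF(0).
\end{equation}
The equation $G(x)=0$ can be written $x=2t+2t^2x^2F(x)$. Solving it
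coefficient by coefficient gives a root $X=2t+O(t^2)$ in $\qs[[t]]$. Both
$G^2$ and its derivative in $x$ vanish at $X$, so $X$ is a multiple root
of the cubic~\eqref{square}. As this cubic has constant term $1$ and
leading coefficient $-1$, it factors as
$$G(x)^2=\left(1-\frac xX\right)^2(1-xX^2).$$
Comparing the coefficients of $x$ gives $1/t=2/X+X^2$, that is,
$X=t(2+X^3)$. So $X$ is the series of Theorem~\ref{main}. We now take
square roots in $\qs((t))[[x]]$. Since $G(0)=1$,
\begin{equation}\label{G}
G(x)=\left(1-\frac xX\right)\sqrt{1-xX^2},
\end{equation}
which is~\eqref{solution}.

\subsection{Extracting the coefficients}\label{sec:extract}

Recall that $\sqrt{1-z}=1-2\sum_{k\ge0}C_k(z/4)^{k+1}$. The coefficient
of $x^{i+2}$ in~\eqref{G} is therefore
$$tQ_i=H(X),\qquad\text{where }
H(z)=\frac{z^{2i+1}}{2\cdot4^i}\left(C_i-\frac{C_{i+1}z^3}4\right).$$
This proves~\eqref{coefficient}. Since $(i+2)C_{i+1}=2(2i+1)C_i$, we have
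$$H'(z)=\frac{(2i+1)C_i}{2^{2i+1}}\,z^{2i}(1-z^3).$$
The Lagrange inversion formula~\cite[Section~5.4]{stanley} states that
$[t^N]H(X)=\frac1N[z^{N-1}]H'(z)(2+z^3)^N$ for $N\ge1$. With
$N=3n+2i+1$, it yields
\begin{align*}
a_{i,0}(3n+2i)
&=\frac{(2i+1)C_i}{2^{2i+1}N}\;2^{N-n}
\left(\binom Nn-2\binom N{n-1}\right)\\
&=4^n(2i+1)C_i\cdot\frac{i+1}{n+i+1}\cdot\frac1N\binom Nn .
\end{align*}
Finally, $(i+1)C_i=\binom{2i}i$ and
$\frac1N\binom Nn=\frac1{2n+2i+1}\binom{3n+2i}n$. We
obtain~\eqref{formula}, and Theorem~\ref{main} is proved.\qed

\section{\bf Walks with an arbitrary endpoint}\label{sec:complete}

Prime walks deserve their name: every walk factors into primes in a
unique way. Together with Theorem~\ref{main}, this accounts for the
algebraicity of the series in three variables.

\begin{Proposition}\label{complete}
The complete generating function of Kreweras walks is
$$Q(x,y;t)=\frac{P(x,y)}{1-txyP(x,y)},\qquad\text{where }
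P(x,y)=\frac{xF(x)-yF(y)}{x-y}.$$
\end{Proposition}

\begin{proof}
Cut a walk at all its free steps, to write it as
$u_0\D u_1\D\cdots\D u_k$. Each $u_r$ is a prefix of a walk, hence a
walk, and it is prime by~(ii). Conversely, if $u_0,\ldots,u_k$ are prime
walks, then this product is a walk, and by~(i) its free steps are exactly
the displayed ones. Thus $Q=\sum_{k\ge0}(txy)^kP^{k+1}$, where
$P=\sum_{i,j}P_{i,j}x^iy^j$. By Proposition~\ref{key},
$$P=\sum_{m\ge0}Q_m\,\frac{x^{m+1}-y^{m+1}}{x-y}
=\frac{xF(x)-yF(y)}{x-y}.\qedhere$$
\end{proof}

In particular, $Q_{i,j}$ is a polynomial with nonnegative coefficients in
$t$ and the series $Q_m$:
$$Q_{i,j}=\sum_{k=0}^{\min(i,j)}t^k
\sum_{\substack{i_0+\cdots+i_k=i-k\\ j_0+\cdots+j_k=j-k}}
Q_{i_0+j_0}\cdots Q_{i_k+j_k}.$$
This expresses every $a_{i,j}(n)$ in terms of the
numbers~\eqref{formula} without any subtraction. For $j=0$ the sum
reduces to a single term.

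\section{\bf Further comments}\label{sec:comments}

\subsection{Back to the functional equation}

Proposition~\ref{complete} suggests a second proof of~\eqref{solution}.
It is only a verification, but it involves neither prime walks nor the
quadratic equation. Let $X=t(2+X^3)$, and forget the combinatorial
meaning of $F$, $P$ and $Q$. Define instead $F(x)$ by
$$J(x):=(\bx-1/X)\sqrt{1-xX^2}=\bx-\frac1{2t}+txF(x).$$
The constant term in $x$ is right because $2/X+X^2=1/t$, and the
expansion of Section~\ref{sec:extract} shows that $F\in\qs[[x,t]]$. Then
define $P$ and $Q$ in $\qs[[x,y,t]]$ by the formulas of
Proposition~\ref{complete}, so that $Q(x,0)=F(x)$ and $Q(0,y)=F(y)$.

We have $J(x)^2=\bx^2-\bx/t-x+2X+1/X^2$. With $L=\bx+\by+xy-1/t$, it
follows that
$$J(x)^2-J(y)^2=(\bx-\by)L,\qquad
J(x)-J(y)=(\bx-\by)(1-txyP).$$
Dividing the first identity by the second gives
$J(x)+J(y)=L\,(1+txyQ)$, that is,
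$$-txyL\,Q=xy-txF(x)-tyF(y).$$
This is exactly~\eqref{functional}. That equation determines the
coefficients of $Q$ by induction on the exponent of $t$, so $Q$ is the
generating function of Kreweras walks, and~\eqref{solution} holds.

The expressions $\bx^2-\bx/t-x$ and $\bx-1/(2t)$ are, up to
normalization, the invariant and the decoupling function of~\cite{bbmr}.
The division above takes the place of the invariant lemma.

\subsection{What remains unexplained}

The route from the walks to~\eqref{quadratic} is combinatorial, but the
route from~\eqref{quadratic} to~\eqref{formula} is still a calculation.
The factor $n+i+1$ in~\eqref{formula} is the number of steps $\D$ plus
one. It would be interesting to count walks with a marked step $\D$
directly, by a cycle lemma. For $i=0$, the $(n+1)$-to-one correspondence
of~\cite{bernardi} does something of this kind, by way of planar maps.

\end{document}
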